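\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CM}{\mathcal C_M}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Si}{Si}
\numberwithin{equation}{section}
\title{Exact growth of the Stein--Wainger oscillatory integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20. Secondary 26E10, 31A05.}
\keywords{Singular oscillatory integral, Denjoy--Carleman class, sharp constant, Carleman's method}

\begin{document}
\begin{abstract}
Zhang and Zhu found the order of growth of the Stein--Wainger integral for a fixed phase in a Denjoy--Carleman class. We sharpen this to additive precision. Each nonquasianalytic class has an explicit rate $\rho(\lambda)$ with two properties. The largest growth that one phase can sustain at all large frequencies is $\rho+O(1)$. Along a sequence of frequencies, one phase can reach $2\rho$ up to a deficit which must diverge, but may do so arbitrarily slowly. We also compute, within an absolute additive constant, the supremum over all phases obeying an arbitrary list of derivative bounds. This includes the unit balls of quasianalytic classes. The main step is to show that the best constant for polynomials of degree $d$ is $2\log d+O(1)$, which sharpens a theorem of Parissis.
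\end{abstract}
\maketitle

\section{Introduction}

For a real function $\phi$ of class $C^1$ on $I=[-1,1]$, put
\begin{equation}\label{eq:J}
J(\phi)=\operatorname{p.v.}\int_{-1}^1e^{i\phi(t)}\,\frac{dt}t
=\int_0^1\frac{e^{i\phi(t)}-e^{i\phi(-t)}}t\,dt,
\end{equation}
and let $m_\psi(\lambda)=J(\lambda\psi)$. Our aim is to find how large $|m_\psi(\lambda)|$ can be under given regularity assumptions, with an error that stays bounded as $\lambda\to\infty$. All phases are real-valued. Constants never depend on $\lambda$. The notation $a\approx b$ means that $a/b$ lies between two positive constants, and $a\sim b$ means that it tends to one.

Let $C_d$ be the supremum of $|J(P)|$ over real polynomials of degree at most $d$. Its finiteness is due to Stein and Wainger \cite{sw}. Parissis \cite{pa} proved that $C_d\approx\log(d+1)$, as conjectured by Carbery, Wainger and Wright. In their work on eigenfunction restriction in codimension two, Wang and Zhang \cite{wz21} asked whether $m_\psi$ is bounded for every smooth $\psi$; see \cite{wz26} for later progress on the restriction problem. Zhang and Zhu \cite{zz} showed that it is not, and they found the order of growth in each Denjoy--Carleman class.

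To state their result, fix a positive log-convex sequence $M=(M_n)_{n\ge0}$ with $M_0=1$. The class $\CM(I)$ consists of the smooth functions for which
\begin{equation}\label{eq:class}
\|\psi^{(n)}\|_{L^\infty(I)}\le K^nM_n\qquad(n\ge1)
\end{equation}
holds with some $K\ge1$. Write $\mu_n=M_n/M_{n-1}$, a nondecreasing sequence, and $T_M(N)=\sum_{j\ge N}\mu_j^{-1}$. By \cite[Theorem~1.3]{zz}, each $\psi\in\CM(I)$ has $m_\psi(\lambda)=O(1)$ in the quasianalytic case $T_M(1)=\infty$. Otherwise $m_\psi(\lambda)=O(R_M(\log\lambda))$, where
\begin{equation}\label{eq:R}
R_M(L)=\min\left\{\inf_{n\ge1}\frac{L+\log(M_n/n!)}n,\ \log\frac1{T_M(\lfloor L\rfloor+1)}\right\},
\end{equation}
and one phase has this order at all large frequencies. The proofs there give the upper bound $4R_M+O(1)$ and the lower bound $\frac12R_M-O(1)$.

We close this gap. Growth along a sequence and growth at all frequencies turn out to differ by a factor of two. We also let the phase vary with $\lambda$, which leads to a third rate.

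\subsection{Main results}

We begin with polynomial phases.
\begin{theorem}\label{thm:poly}
For $d\ge1$ we have $C_d=2\log d+O(1)$, with an absolute implied constant.
\end{theorem}

This leads to a uniform result, in which the derivative bounds need no convexity or growth condition.
\begin{theorem}\label{thm:uniform}
Let $B_n\in[0,\infty]$, $n\ge1$, be not all infinite, and set
\[
\Omega=\inf_{n\ge1}\max\{n,B_n^{1/n}\}.
\]
Then, with an absolute implied constant,
\[
\sup\bigl\{|J(\phi)|:\phi\in C^\infty(I),\ \|\phi^{(n)}\|_{L^\infty(I)}\le B_n\text{ for all }n\ge1\bigr\}=2\log\Omega+O(1).
\]
\end{theorem}

Let $W_M(\lambda)$ be the supremum of $|m_\psi(\lambda)|$ over the phases satisfying \eqref{eq:class} with $K=1$. Theorem~\ref{thm:uniform} with $B_n=\lambda M_n$ determines $W_M$ for every $M$. If $\inf_nM_n^{1/n}/n>0$, the formula simplifies to
\begin{equation}\label{eq:omega}
W_M(\lambda)=2\log\omega(\lambda)+O(1),\qquad
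\omega(\lambda):=\inf_{n\ge1}(\lambda M_n)^{1/n}\quad(\lambda\ge1).
\end{equation}

We turn to a fixed phase. When $T_M(1)<\infty$, define
\begin{equation}\label{eq:rho}
r(\lambda)=\sum_{j\ge1}\frac1{\max\{\mu_j,\omega(\lambda)\}},\qquad
\rho_M(\lambda)=\log\frac1{r(\lambda)}.
\end{equation}

\begin{theorem}\label{thm:dc}
Suppose that $T_M(1)<\infty$.
\begin{enumerate}
\item Every $\psi\in\CM(I)$ satisfies
\begin{equation}\label{eq:upper}
\lim_{\lambda\to\infty}\bigl(2\rho_M(\lambda)-|m_\psi(\lambda)|\bigr)=+\infty.
\end{equation}
Conversely, given any function $h(\lambda)\to+\infty$, there are an odd nondecreasing $\psi\in\CM(I)$ and a sequence $\lambda_k\to\infty$ with
\begin{equation}\label{eq:upper-sharp}
|m_\psi(\lambda_k)|\ge2\rho_M(\lambda_k)-h(\lambda_k).
\end{equation}
\item Every $\psi\in\CM(I)$ satisfies
\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}\bigl(|m_\psi(\lambda)|-\rho_M(\lambda)\bigr)<+\infty.
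\end{equation}
Conversely, there is a convex $\psi\in\CM(I)$ such that, for all large $\lambda$,
\begin{equation}\label{eq:lower-sharp}
|m_\psi(\lambda)+\rho_M(\lambda)|\le6.
\end{equation}
\end{enumerate}
\end{theorem}

The rate \eqref{eq:R} agrees with $\rho_M$ to leading order, but not always to bounded error.
\begin{proposition}\label{prop:compare}
Suppose that $T_M(1)<\infty$, and write $R=R_M(\log\lambda)$. For large $\lambda$,
\[
R-\log\log R-O(1)\le\rho_M(\lambda)\le R+1.
\]
For some $M$ the difference $R-\rho_M(\lambda)$ is unbounded.
\end{proposition}

The best constants in the theorem of Zhang and Zhu are therefore
\[
\max_{\psi\in\CM(I)}\limsup_{\lambda\to\infty}\frac{|m_\psi(\lambda)|}{R_M(\log\lambda)}=2,
\qquad
\max_{\psi\in\CM(I)}\liminf_{\lambda\to\infty}\frac{|m_\psi(\lambda)|}{R_M(\log\lambda)}=1.
\]

Up to a constant factor, $r(\lambda)$ is the shortest distance over which a function obeying \eqref{eq:class} can rise from a flat zero to the height $1/\lambda$. The depth of such zeros was studied by Bang \cite{bang}. Matsaev and Sodin \cite{ms} found its logarithmic asymptotics under additional regularity assumptions on $M$. We need less precision, but for every $M$, and we obtain it from a variant of Bang's argument. The phase in \eqref{eq:lower-sharp} is the one constructed in \cite{zz}.

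\subsection{Consequences for specific classes}

We evaluate the rates for the four families considered in \cite{zz}.
\begin{corollary}\label{cor:gevrey}
For the Gevrey sequence $M_n=(n!)^s$,
\begin{align*}
W_M(\lambda)&=2s\log\log\lambda+O(1)&&(s\ge1),\\
\rho_M(\lambda)&=(s-1)\log\log\lambda+O(1)&&(s>1).
\end{align*}
\end{corollary}
Thus the optimal coefficient of $\log\log\lambda$ is $s-1$ for one phase at all frequencies, $2(s-1)$ for one phase along a sequence, and $2s$ for the unit ball. In particular, the bound for analytic phases is not uniform.

Below, a superscript $(k)$ on $\log$ or $\exp$ denotes iteration. A sequence specified for large $n$ is completed to a positive log-convex sequence with $M_0=1$.
\begin{corollary}\label{cor:refined}
Let $k\ge1$ and $M_n=n!\,Q_{k,s}(n)^n$ for large $n$, where $Q_{k,s}(x)=(\log^{(k)}x)^s\prod_{j=1}^{k-1}\log^{(j)}x$. Then
\begin{align*}
W_M(\lambda)&=2\log\log\lambda+2\log Q_{k,s}(\log\lambda)+O(1)&&(s\ge1),\\
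\rho_M(\lambda)&=(s-1)\log^{(k+2)}\lambda+O(1)&&(s>1).
\end{align*}
\end{corollary}

In the two larger families, a single phase matches the uniform bound to leading order along a sequence.
\begin{corollary}\label{cor:fast}
Let $c>0$. If $M_n=e^{cn^\alpha}$ with $\alpha>1$, then
\[
\tfrac12W_M(\lambda)\sim\rho_M(\lambda)\sim\alpha c^{1/\alpha}\Bigl(\frac{\log\lambda}{\alpha-1}\Bigr)^{1-1/\alpha}.
\]
If $M_n=\exp^{(k)}(cn^\alpha)$ for large $n$, with $k\ge2$ and $\alpha>0$, then
\[
\tfrac12W_M(\lambda)\sim\rho_M(\lambda)\sim\frac{c^{1/\alpha}\log\lambda}{(\log^{(k)}\lambda)^{1/\alpha}}.
\]
\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sec:uniform} contains the proofs of Theorems~\ref{thm:poly} and~\ref{thm:uniform}. Section~\ref{sec:dc} proves Theorem~\ref{thm:dc}, starting from an estimate near flat points and continuing with the upper bounds and the extremal phases. Proposition~\ref{prop:compare} and the corollaries are proved at the end of that section.

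\section{Polynomial phases and uniform bounds}\label{sec:uniform}

In the variable $s=\log|t|$, a polynomial phase $P$ has derivative $tP'(t)$. As in \cite{pa}, we apply van der Corput's lemma where the derivative is large and estimate the measure of the remaining set. Parissis does this by repeatedly halving the degree. To obtain the exact coefficient, we use a threshold that varies with the scale, and we control all scales at once by Carleman's method of quadratic means \cite{carleman,haliste}. Taylor's formula then extends the bound to general phases. All constants in this section are absolute.

We use van der Corput's lemma in the following form, which follows from one integration by parts. If $f$ is smooth and $f'$ is monotone with $|f'|\ge a>0$ on a bounded interval, then
\begin{equation}\label{eq:vdc}
\Bigl|\int e^{if(s)}\,ds\Bigr|\le\frac2a,
\end{equation}
the integral being taken over that interval.

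\subsection{Quadratic means}

Let $P$ be a nonconstant real polynomial of degree at most $d$. Set
\[
F(z)=zP'(z),\qquad v(s,\theta)=\tfrac12\log\bigl(1+|F(e^{s+i\theta})|^2\bigr),\qquad y(s)=\|v(s,\cdot)\|,
\]
where $\|\cdot\|$ is the norm of $L^2(d\theta/2\pi)$ on the circle. The function $v$ is smooth, nonnegative and subharmonic, and $y$ is smooth and positive. Since $v_{ss}\ge-v_{\theta\theta}$,
\[
(y')^2+yy''=\|v_s\|^2+\langle v,v_{ss}\rangle\ge\|v_s\|^2+\|v_\theta\|^2.
\]
The identity $yy'=\langle v,v_s\rangle$ gives $|y'|\le\|v_s\|$, and hence
\begin{equation}\label{eq:carleman}
yy''\ge\|v_\theta\|^2.
\end{equation}
In particular $y$ is convex. It tends to zero at $-\infty$, and $y(s)/s\to\deg P$ at $+\infty$. Therefore
\begin{equation}\label{eq:slope}
0<y'\le d.
\end{equation}
Dilating the variable of $P$ translates $y$, so we may normalize by $y(0)=4$.

\begin{lemma}\label{lem:normal}
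Suppose that $y(0)=4$. Then $|P'(z)|\le e^{13}$ for $|z|\le1/e$, and $y'(0)\ge1/5$. For each integer $k\ge0$, the polynomial $F'$ has at most $5y(k+4)$ zeros in $|z|\le e^{k+1}$.
\end{lemma}
\begin{proof}
Majorize $\frac12\log(1+|F|^2)$ by its Poisson integral in $|z|<e^{s+1}$. As $(e+1)/(e-1)<3$, this gives
\begin{equation}\label{eq:poisson}
\log|F(z)|\le3y(s+1)\qquad(|z|\le e^s).
\end{equation}
The case $s=-1$ and the maximum principle give the bound for $P'$. It follows that $|F|\le1$ on $|z|=e^{-13}$. Thus $y(-13)\le1$, and convexity gives $y'(0)\ge3/13$.

Since $y(0)=4$, we have $\max_{|z|=1}|F|\ge1$. As $F(0)=0$, there is a point $z_0$ with $|z_0|\le1$ and $|F'(z_0)|\ge1$. If $|z-z_0|\le4e^{k+1}$, then $|z|+1\le e^{k+3}$, so Cauchy's estimate and \eqref{eq:poisson} give $\log|F'(z)|\le3y(k+4)$. By Jensen's formula, $F'$ has at most $3y(k+4)/\log2$ zeros in $|z-z_0|\le2e^{k+1}$. This disc contains $|z|\le e^{k+1}$.
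\end{proof}

The sets of slow oscillation are
\[
E_\pm=\bigcup_{k\ge0}\Bigl\{s\in[k,k+1):1+F(\pm e^s)^2\le e^{2\sqrt{y(k)}}\Bigr\}.
\]
Call an integer $k\ge0$ \emph{exceptional} if $y(k+4)>e^{16}y(k)$, and let $N$ be the number of exceptional integers. At such scales the zero count of Lemma~\ref{lem:normal} may be too large to use. The next lemma bounds both contributions together.

\begin{lemma}\label{lem:measure}
If $y(0)=4$, then $|E_+|+|E_-|+2N\le2\log d+C$.
\end{lemma}
\begin{proof}
Let $\beta=\mathbf1_{E_+}+\mathbf1_{E_-}$, and fix $s\ge0$. The Lipschitz function $w=\max\{v(s,\cdot)-\sqrt{y(s)},0\}$ vanishes at $\theta=0$ if $s\in E_+$, and at $\theta=\pi$ if $s\in E_-$. When $\beta(s)\ne0$, these zeros cut the circle into arcs of length $2\pi/\beta(s)$. Wirtinger's inequality on each arc gives
\[
\|v_\theta\|\ge\|w'\|\ge\frac\beta2\|w\|\ge\frac\beta2(y-\sqrt y).
\]
Combining this with \eqref{eq:carleman}, we find, also when $\beta=0$, that
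\begin{equation}\label{eq:ode}
4y''\ge\beta^2(\sqrt y-1)^2\qquad(s\ge0).
\end{equation}
Consequently
\[
\beta\le\frac{2\sqrt{y''}}{\sqrt y-1}\le\gamma:=\frac{y''}{y'}+\frac{y'}{(\sqrt y-1)^2}.
\]
Define $S>0$ by $y(S)=5d$. Since $1/5\le y'\le d$ on $[0,\infty)$,
\begin{equation}\label{eq:gamma}
\int_0^S\gamma\,ds\le\log(5d)+\int_4^{5d}\frac{dx}{(\sqrt x-1)^2}\le2\log d+C.
\end{equation}
For $s\ge S$ we have $(\sqrt y-1)^2\ge y/4\ge d$. Then \eqref{eq:ode} gives $\beta\le\beta^2\le4y''/d$, and by \eqref{eq:slope},
\begin{equation}\label{eq:tail}
\int_S^\infty\beta\,ds\le4.
\end{equation}

Let $k$ be exceptional. From $e^{16}y(k)<y(k+4)\le y(k)+4d$ we get $y(k)<d$ and $y(k+4)<5d$. Hence $[k,k+4]\subset[0,S]$. Because $\gamma\ge y'/y$ and $\beta\le2$,
\[
\int_k^{k+4}(\gamma-\beta)\,ds\ge16-8=8.
\]
The integrand is nonnegative on $[0,S]$, and each point lies in at most four intervals $[k,k+4)$. Summing over the exceptional $k$ yields
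\[
2N+\int_0^S\beta\,ds\le\int_0^S\gamma\,ds.
\]
The lemma now follows from \eqref{eq:gamma} and \eqref{eq:tail}.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:poly}]
We prove the dilation-invariant statement
\begin{equation}\label{eq:poly}
\sup_{b>0}\Bigl|\operatorname{p.v.}\int_{-b}^be^{iP(t)}\,\frac{dt}t\Bigr|\le2\log d+C.
\end{equation}
We may assume that $P$ is nonconstant and $y(0)=4$. By the bound for $P'$ in Lemma~\ref{lem:normal}, the range $|t|\le\min\{b,1\}$ contributes $O(1)$. For $b>1$, it remains to estimate
\[
\sum_\pm\Bigl|\int_0^{\log b}e^{iP(\pm e^s)}\,ds\Bigr|.
\]
By Lemma~\ref{lem:measure}, the sets $E_\pm$ and the intervals $[k,k+1)$ with exceptional $k$ contribute at most $2\log d+C$ in total.

Suppose that $k$ is not exceptional. The derivative of the phase is $F(\pm e^s)$. By Lemma~\ref{lem:normal}, $[k,k+1)$ splits into $O(y(k))$ intervals on which this derivative is monotone. In each of them the complement of $E_\pm$ consists of at most two intervals, and there $|F(\pm e^s)|\ge\frac12e^{\sqrt{y(k)}}$. By \eqref{eq:vdc}, the remaining contribution is at most
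\[
C\sum_{k\ge0}y(k)e^{-\sqrt{y(k)}}\le C\sum_{k\ge0}y(k)^{-2}\le C,
\]
since $y(k)\ge4+k/5$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
Fix $n$ with $B_n<\infty$. Put $D=\max\{n,B_n^{1/n}\}$ and $b=n/(eD)<1$. Let $P$ be the Taylor polynomial of $\phi$ at zero of order $n-1$. Then
\[
|\phi(t)-P(t)|\le\frac{D^n|t|^n}{n!}\le(|t|/b)^n.
\]
Replacing $\phi$ by $P$ on $[-b,b]$ therefore changes the integral by at most $2/n$. By \eqref{eq:poly},
\[
|J(\phi)|\le\frac2n+2\log n+C+2\log\frac1b\le2\log D+C+4.
\]
Now take the infimum over $n$.
\end{proof}

\subsection{Sharpness}

Following the idea of \cite{pa}, we use an odd polynomial that imitates a jump. Ours is a Taylor polynomial of the sine integral $\Si(u)=\int_0^u x^{-1}\sin x\,dx$.

Put $b=\Omega/9\ge1/9$ and $g(t)=\Si(bt)$. Since $\Si$ is odd and $\Si(u)=\pi/2+O(1/u)$ for $u>0$,
\[
J(g)=2i\int_0^b\sin(\Si(u))\,\frac{du}u=2i\log\Omega+O(1).
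\]
The formula $\Si'(u)=\int_0^1\cos(u\xi)\,d\xi$ shows that $|g^{(j)}|\le b^j$ on $\R$ for $j\ge1$. Let $P$ be the sum of the terms of degree less than $\Omega$ in the Taylor series of $g$ at zero. For $0\le n<\Omega\le j$ we have $j^n/j!\le e^j\Omega^{n-j}$. Hence, for $t\in I$ and $0\le n<\Omega$,
\[
|(g-P)^{(n)}(t)|\le|t|\sum_{j\ge\Omega}\frac{j^nb^j}{j!}
\le|t|\,\Omega^n\sum_{j\ge1}(e/9)^j\le\tfrac12|t|\,\Omega^n.
\]
The case $n=0$ gives $|J(P)-J(g)|\le1$. For $1\le n<\Omega$ we obtain $\|P^{(n)}\|_{L^\infty(I)}\le\Omega^n$, and the definition of $\Omega$ forces $\Omega^n\le B_n$ for these $n$. All higher derivatives of $P$ vanish. Thus $P$ is admissible, and Theorem~\ref{thm:uniform} is proved.

Finally, take $B_n=\infty$ for $n\le d$ and $B_n=0$ for $n>d$. Then $\Omega=d+1$, and we obtain the lower bound in Theorem~\ref{thm:poly}.

\section{Proof of Theorem~\ref{thm:dc}}\label{sec:dc}

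Throughout the proof, $T_M(1)<\infty$. We first show that $\lambda\psi$ varies by a bounded amount within distance comparable to $r(\lambda)$ of a flat point. This gives the bound $2\rho_M+O(1)$, and a closer look at the zeros of $\psi'$ improves it to \eqref{eq:upper}. For \eqref{eq:lower} we use positive definiteness to bound a geometric mean over the frequencies. Both extremal phases are built from smooth steps.

\subsection{The rate and flat points}

The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
M_n^{1/n}\ge n/T_M(1).
\end{equation}
Hence the infimum defining $\omega=\omega(\lambda)$ is attained at some $\nu\ge1$, and $\omega(\lambda)\to\infty$. By dominated convergence, $\rho_M(\lambda)\to\infty$. For $1\le\lambda\le\Lambda$ we have $1\le\omega(\Lambda)/\omega(\lambda)\le\Lambda/\lambda$, so
\begin{equation}\label{eq:lip}
0\le\rho_M(\Lambda)-\rho_M(\lambda)\le\log(\Lambda/\lambda).
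\end{equation}

For all $n\ge0$ we have $\omega^n\le\lambda M_n$, with equality at $n=\nu$. The cases $n=\nu\pm1$ give $\mu_\nu\le\omega\le\mu_{\nu+1}$. Put $\eta_j=\max\{\mu_j,\omega\}$ and $A_n=\eta_1\cdots\eta_n$. Then $r(\lambda)=\sum_j\eta_j^{-1}$, and
\begin{equation}\label{eq:A}
A_n=\omega^n\le\lambda M_n\quad(n\le\nu),\qquad A_n=\lambda M_n\quad(n\ge\nu).
\end{equation}

The recursion in the next proof is the one used for Bang's estimate in \cite[Lemma~3.1]{zz}, where the argument is credited to Boman; see also \cite[Lemma~1.3.6]{hor}. We run it with the quotients $\eta_j$, using only the bounds on derivatives of order at least $\nu$.

\begin{lemma}\label{lem:flat}
Let $\psi$ satisfy \eqref{eq:class}, and suppose that $\psi'$ is flat at $t_0\in I$. For $\lambda\ge1$, set $\delta=\delta(\lambda)=r(\lambda)/(8K)$. Then
\[
\lambda|\psi'(t)|\le\frac1{2\delta}\qquad(t\in I,\ |t-t_0|\le\delta).
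\]
\end{lemma}
\begin{proof}
Write $r=r(\lambda)$ and $x=K|t-t_0|$. By continuity we may assume that $0<x<r/8$. On $[0,x]$ define $g(u)=\lambda\psi(t_0\pm u/K)$, with the sign of $t-t_0$. By \eqref{eq:A}, $|g^{(n)}|\le A_n$ for $n\ge\nu$.

Let $\ell=\lfloor\omega r/2\rfloor$. Then $\sum_{i>\ell}\eta_i^{-1}\ge r-\ell/\omega>4x$. Choose $q>\ell$ with $\sum_{\ell<i\le q}\eta_i^{-1}\ge4x$, and for $\ell\le j\le q$ put
\[
u_j=\min\Bigl\{x,\ \frac14\sum_{j<i\le q}\eta_i^{-1}\Bigr\},\qquad
U(p,j)=A_p^{-1}\sup_{[0,u_j]}|g^{(p)}|.
\]
Thus $u_\ell=x$, $u_q=0$ and $0\le u_j-u_{j+1}\le1/(4\eta_{j+1})$. We claim that
\[
U(p,j)\le2^{p-j}\qquad(\ell\le j\le q,\ 1\le p\le\max\{j,\nu\}).
\]
For $j=q$ this holds by flatness. For $p=\max\{j,\nu\}$ it holds because $U(p,j)\le1$. In the remaining cases $p<j$ or $p<\nu$, so $\eta_{p+1}\le\eta_{j+1}$. Integrating $g^{(p+1)}$ from $u_{j+1}$ then gives
\[
U(p,j)\le U(p,j+1)+\tfrac14U(p+1,j).
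\]
The claim follows by downward induction on $j$ and, for fixed $j$, on $p$.

In particular $|g'(x)|\le\omega2^{1-\ell}$. Since $\omega r<2(\ell+1)$, we get $r|g'(x)|\le4(\ell+1)2^{-\ell}\le4$. Therefore $\lambda|\psi'(t)|\le4K/r$.
\end{proof}

\subsection{The upper bounds}

If $\psi'$ is not flat at zero, then $m_\psi(\lambda)=O(1)$ by \cite[Lemma~2.1]{zz}. (With $k\ge1$ the first index for which $\psi^{(k)}(0)\ne0$, one splits at $|t|=\lambda^{-1/k}$ and integrates by parts.) Both \eqref{eq:upper} and \eqref{eq:lower} are then clear.

So let $\psi$ satisfy \eqref{eq:class}, with $\psi'$ flat at zero. Lemma~\ref{lem:flat} and \eqref{eq:J} show that, for large $\Lambda$,
\begin{equation}\label{eq:cut}
\Bigl|m_\psi(\lambda)-\int_{\delta(\Lambda)\le|t|\le1}e^{i\lambda\psi(t)}\,\frac{dt}t\Bigr|\le1\qquad(0\le\lambda\le\Lambda).
\end{equation}

\begin{proof}[Proof of \eqref{eq:upper}]
Write $\delta=\delta(\lambda)$. It suffices to prove, for each fixed $H>1$, that
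\begin{equation}\label{eq:gain}
|m_\psi(\lambda)|\le2\log(1/\delta)-2\log H+2
\end{equation}
for large $\lambda$. Let $G=\{t\in(-1,1):\psi'(t)\ne0\}$, an open set not containing zero.

Suppose first that $\int_Gdt/|t|=\infty$. Choose a finite union $G_0\subset G$ of compact intervals with $\int_{G_0}dt/|t|\ge2\log H$. Integration by parts shows that $\int_{G_0}e^{i\lambda\psi}\,dt/t\to0$. Apply \eqref{eq:cut} with $\Lambda=\lambda$ and estimate the integral outside $G_0$ trivially. This gives \eqref{eq:gain}.

Suppose now that $\int_Gdt/|t|<\infty$. Then $|G\cap[-t,t]|=o(t)$ as $t\to0$. Put $x=H\delta$. For large $\lambda$,
\[
|G\cap[-t,t]|<t/H\qquad(0<t\le x).
\]
Every closed subinterval of $[-x,x]$ of length $\delta$ therefore contains infinitely many zeros of $\psi'$. It also contains an accumulation point of these zeros, and at such a point $\psi'$ is flat. Lemma~\ref{lem:flat} now gives $\lambda|\psi'|\le1/(2\delta)$ on all of $[-x,x]$. Hence
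\[
\lambda|\psi(t)-\psi(-t)|\le\frac{|G\cap[-t,t]|}{2\delta}\le\frac tx\qquad(0<t\le x).
\]
Splitting \eqref{eq:J} at $x$ yields $|m_\psi(\lambda)|\le1+2\log(1/x)$, which implies \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $\Lambda$ be large and $\tau=\log(1/\delta(\Lambda))=\rho_M(\Lambda)+\log(8K)$. The functions
\[
z_\pm(\lambda)=\frac1\tau\int_{\delta(\Lambda)}^1e^{i\lambda\psi(\pm t)}\,\frac{dt}t
\]
are Fourier transforms of probability measures. So are $\zeta=z_+\overline{z_-}$ and all its powers. Moreover,
\[
|1-\zeta|^2-|z_+-z_-|^2=(1-|z_+|^2)(1-|z_-|^2)\ge0.
\]
Put $\kappa=1-1/\tau$ and $Y=\tau|1-\kappa\zeta|$. Then $Y\ge1$, and \eqref{eq:cut} gives
\begin{equation}\label{eq:Y}
|m_\psi(\lambda)|\le\tau|1-\zeta(\lambda)|+1\le Y(\lambda)+2\qquad(0\le\lambda\le\Lambda).
\end{equation}

The probability measure $d\sigma=2(1-u)\,du$ on $[0,1]$ satisfies $\int\cos(xu)\,d\sigma=2(1-\cos x)/x^2\ge0$. Hence $\int\Re\bigl(\zeta(\Lambda u)^k\bigr)\,d\sigma\ge0$ for all $k\ge1$. Expanding the logarithm, we obtain
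\begin{equation}\label{eq:mean}
\int_0^1\log\frac{Y(\Lambda u)}\tau\,d\sigma(u)
=-\sum_{k\ge1}\frac{\kappa^k}k\int_0^1\Re\bigl(\zeta(\Lambda u)^k\bigr)\,d\sigma(u)\le0.
\end{equation}

Assume that $|m_\psi(\lambda)|\ge\rho_M(\lambda)+H$ for all large $\lambda$, and set $H'=H-2-\log(8K)$. By \eqref{eq:lip}, $\tau=O(\log\Lambda)$, so $\Lambda\tau^{-2}\to\infty$. For large $\Lambda$ and $\tau^{-2}\le u\le1$, \eqref{eq:Y} and \eqref{eq:lip} therefore give $Y(\Lambda u)\ge\tau+H'+\log u$. Thus
\[
\tau\log\frac{Y(\Lambda u)}\tau\ge H'+\log u-O\Bigl(\frac{\log^2\tau}\tau\Bigr).
\]
For $u<\tau^{-2}$ the left side is at least $-\tau\log\tau$. Insert these bounds in \eqref{eq:mean} and let $\Lambda\to\infty$. We find
\[
H'\le-\int_0^1\log u\,d\sigma(u)=\frac32.
\]
The lower limit in \eqref{eq:lower} is therefore at most $\log(8K)+7/2$.
\end{proof}

\subsection{Sharpness}

Let $(b_j)$ be positive and nondecreasing, with $\sum_jb_j^{-1}<\infty$. Let the random variables $X_j$ be independent and uniform on $[0,b_j^{-1}]$. We call $\Theta(t)=\Prob(\sum_jX_j\le t)$ the step associated with $(b_j)$. It is nondecreasing, vanishes for $t\le0$, and equals one for $t\ge\sum_jb_j^{-1}$. By \cite[Theorem~1.3.5]{hor}, applied to its density, $\Theta$ is smooth and
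\begin{equation}\label{eq:step}
\|\Theta^{(n)}\|_\infty\le2^{n-1}b_1\cdots b_n\qquad(n\ge1).
\end{equation}

\begin{proof}[Proof of \eqref{eq:upper-sharp}]
As in the construction of smooth examples in \cite{zz}, we superpose pieces adapted to widely separated frequencies. Choose $\lambda_0<\lambda_1<\cdots$, tending to infinity, so that the numbers $r_k=r(\lambda_k)$ satisfy $r_0\le1$ and
\[
2r_k<r_{k-1},\qquad h(\lambda_k)\ge4\rho_M(\lambda_{k-1})+2\qquad(k\ge1).
\]
Let $\Theta_k$ be the step associated with the sequence $(\eta_j)$ at $\lambda=\lambda_k$. Define an odd function by
\[
\psi(t)=\frac\pi2\sum_{k\ge1}\Bigl(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Bigr)\Theta_k(t-r_k)\qquad(t\ge0).
\]
It is nondecreasing. Since the coefficients telescope,
\begin{equation}\label{eq:plateau}
0\le\lambda_k\psi\le\frac\pi2\ \text{ on }[0,r_{k-1}],\qquad
\lambda_k\psi=\frac\pi2\ \text{ on }[2r_k,r_{k-1}].
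\end{equation}

The derivative of the $k$th term is supported in $[r_k,2r_k]$, and these intervals are disjoint. So $\psi$ is smooth on $(0,1]$, and \eqref{eq:step} and \eqref{eq:A} give $|\psi^{(n)}|\le2^nM_n$ there for $n\ge1$. Each of these derivatives is thus Lipschitz on $(0,1]$. It vanishes at every $r_k$, so it tends to zero at the origin. By \eqref{eq:plateau}, so does $\psi$. Hence $\psi$ is smooth on $I$ and lies in $\CM(I)$.

Oddness and \eqref{eq:plateau} now give
\begin{align*}
|m_\psi(\lambda_k)|&=2\Bigl|\int_0^1\sin(\lambda_k\psi(t))\,\frac{dt}t\Bigr|
\ge2\log\frac{r_{k-1}}{2r_k}-2\log\frac1{r_{k-1}}\\
&=2\rho_M(\lambda_k)-4\rho_M(\lambda_{k-1})-2\log2
\ge2\rho_M(\lambda_k)-h(\lambda_k).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower-sharp}]
Let $\Theta$ be the step associated with $(\mu_j)_{j\ge2}$, and let $\psi(t)=\mu_1\int_0^t\Theta$. This is the phase of \cite[Section~3.4]{zz}. It is convex, vanishes for $t\le0$, and satisfies \eqref{eq:class} with $K=2$ by \eqref{eq:step}.

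Let $\lambda$ be so large that $r=r(\lambda)<1$. We have $r-1/\omega=\sum_{j\ge2}\eta_j^{-1}$. A variable uniform on $[0,\mu_j^{-1}]$ is at most $\eta_j^{-1}$ with probability $\mu_j/\eta_j$. By independence,
\[
\psi(r)\ge\frac{\mu_1}\omega\,\Theta\Bigl(r-\frac1\omega\Bigr)
\ge\prod_{j\ge1}\frac{\mu_j}{\eta_j}=\frac{M_\nu}{\omega^\nu}=\frac1\lambda.
\]
Lemma~\ref{lem:flat} gives $\lambda\psi(r/16)\le1/2$. Hence $\lambda\psi(t_\lambda)=1$ for some $t_\lambda\in[r/16,r]$.

We finish as in \cite{zz}. By convexity, $\lambda\psi(t)\le t/t_\lambda$ on $[0,t_\lambda]$, while $\lambda t\psi'(t)$ is nondecreasing and at least one on $[t_\lambda,1]$. Using \eqref{eq:vdc} in the variable $\log t$, we get
\[
\Bigl|m_\psi(\lambda)+\log\frac1{t_\lambda}\Bigr|
\le\Bigl|\int_0^{t_\lambda}\frac{e^{i\lambda\psi(t)}-1}t\,dt\Bigr|
+\Bigl|\int_{t_\lambda}^1e^{i\lambda\psi(t)}\,\frac{dt}t\Bigr|\le3.
\]
Since $3+\log16<6$, this proves \eqref{eq:lower-sharp} and completes the proof of Theorem~\ref{thm:dc}.
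\end{proof}

\subsection{Comparison of the rates}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Put $L=\log\lambda$ and $q=\lfloor L\rfloor+1$. By \eqref{eq:R},
\[
e^{-R}=\max\{a,T_M(q)\},\qquad a=\sup_{n\ge1}\Bigl(\frac{n!}{\lambda M_n}\Bigr)^{1/n}.
\]
The inequality of means and \eqref{eq:A} give $r(\lambda)\ge nA_n^{-1/n}\ge n(\lambda M_n)^{-1/n}$ for all $n$. So $r(\lambda)\ge a$. Also $\omega\le(\lambda M_q)^{1/q}\le e\mu_q$, so $r(\lambda)\ge T_M(q)/e$. Hence $\rho_M(\lambda)\le R+1$, and in particular $R\to\infty$.

For $j\ge\nu$ we have $\eta_j\ge A_j^{1/j}=(\lambda M_j)^{1/j}\ge j/(ea)$. With $x=L/\nu$, it follows that
\[
\sum_{j<q}\eta_j^{-1}\le\frac\nu\omega+\sum_{\nu<j\le L}\frac{ea}j\le ea(1+\log^+x).
\]
By \eqref{eq:amgm}, $\omega=e^xM_\nu^{1/\nu}\ge e^x\nu/T_M(1)$. This gives a second bound,
\[
\sum_{j<q}\eta_j^{-1}\le\frac L\omega\le T_M(1)xe^{-x}\le T_M(1)e^{-x/2}.
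\]
Use the first bound if $x\le2R$ and the second otherwise. The terms with $j\ge q$ sum to at most $T_M(q)\le e^{-R}$. Thus $r(\lambda)=O(e^{-R}\log R)$, which is the lower bound for $\rho_M$.

For the last assertion, let $n_k=2^{2^k}$ and $c_k=e^{n_{k+1}}$ for $k\ge0$. Set $\mu_1=1$, and $\mu_j=c_kj$ for $n_k\le j<n_{k+1}$. Then $T_M(1)<\infty$. Take $n=n_k$ with $k$ large, and $\lambda=\mu_n^n/M_n$. Log-convexity gives $\omega=\mu_n$. Hence $\eta_j\ge c_kj$ for all $j$, and $a\le1/c_k$ by \eqref{eq:A}. Also $\lambda\ge\mu_n\ge c_k$, so $q>n_{k+1}$ and
\[
T_M(q)\le\sum_{l>k}\frac{n_{l+1}}{c_l}\le\frac1{c_k}.
\]
On the other hand, the indices $n_k\le j<n_{k+1}$ give $r(\lambda)\ge c_k^{-1}\log n_k$. Therefore $R-\rho_M(\lambda)\ge\log\log n_k\to\infty$.
\end{proof}

\subsection{Proofs of the corollaries}

Formula \eqref{eq:omega} applies to all four families, so it suffices to estimate $\omega$ and $r$. Write $L=\log\lambda$ and $q=\lceil L\rceil$.

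In Corollary~\ref{cor:gevrey} we have $\mu_n=n^s$, and in Corollary~\ref{cor:refined} we have $\mu_n\sim nQ_{k,s}(n)$. In both cases $M_n^{1/n}\approx\mu_n$, and $\mu_q/\mu_n\le C(q/n)^{s+1}$ for $n\le q$. Hence
\[
\omega\approx\inf_ne^{q/n}\mu_n\approx\mu_q,
\]
which gives the formulas for $W_M$. For $s>1$ it follows that $r(\lambda)\approx q/\mu_q+T_M(q+1)$. By comparison with an integral, this has order $L^{1-s}$ in the first case and $(\log^{(k)}L)^{1-s}$ in the second. Taking logarithms proves both corollaries.

In Corollary~\ref{cor:fast}, $\mu_j$ grows faster than every power of $j$. Thus $\omega^{-1}\le r(\lambda)\le C_\varepsilon\omega^{-1+\varepsilon}$ for every $\varepsilon>0$, and
\[
\tfrac12W_M(\lambda)\sim\rho_M(\lambda)\sim\log\omega=\inf_{n\ge1}\frac{L+\log M_n}n.
\]
If $\log M_n=cn^\alpha$, the minimum over real $n$ is $\alpha c^{1/\alpha}(L/(\alpha-1))^{1-1/\alpha}$, attained where $c(\alpha-1)n^\alpha=L$. This point tends to infinity, so the minimum over integers has the same asymptotics.

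If $\log M_n=\exp^{(k-1)}(cn^\alpha)$, let $x=(c^{-1}\log^{(k-1)}L)^{1/\alpha}$, so that $\exp^{(k-1)}(cx^\alpha)=L$. For $n\le x$ the quotient is at least $(L-O(1))/x$. For $n\ge x$ it is at least $L/x$, because $t^{-1}\exp^{(k-1)}(ct^\alpha)$ eventually increases. At $n=\lfloor(1-\varepsilon)x\rfloor$ we have $\log M_n=o(L)$, so the quotient is $(1+o(1))L/((1-\varepsilon)x)$. Letting $\varepsilon\to0$ gives $\log\omega\sim L/x$, as claimed.

\end{document}
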